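\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumitem,mathtools}
\usepackage{hyperref}

\newlist{enumroman}{enumerate}{1}
\setlist[enumroman]{font=\normalfont,label=(\roman*),leftmargin=0.3in}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\kk{\Bbbk}
\def\AW{AW}
\def\EE{\mathcal{E}}
\def\val{\operatorname{val}}
\def\Val{\overline{\operatorname{val}}}
\def\sgn{\operatorname{sgn}}
\let\epsilon\varepsilon
\let\phi\varphi
\let\emptyset\varnothing

\begin{document}

\title[Simplicial homotopies and the Eilenberg--Zilber maps]{Simplicial homotopies, the surjection operad\\and the Eilenberg--Zilber maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

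\begin{abstract}
We classify the natural operations on the chains of a product of simplicial sets that commute with the chain homotopies induced by simplicial homotopies of the factors. In each degree they form a free module of finite rank. Those with values in the tensor product of the chain complexes are exactly the linear combinations of interval cut operations, which characterizes the surjection operad without formulas. We also obtain a normal form for all composites of Eilenberg--Zilber maps and prove that no finite set of identities among these maps implies all others. This answers a question of Franz.
\end{abstract}

\maketitle

\section{Introduction}

Let \(X\) and \(Y\) be simplicial sets. In 1953--54, Eilenberg and Mac\,Lane~\cite{EM} related the normalized chain complexes \(C(X\times Y)\) and \(C(X)\otimes C(Y)\) by three explicit maps, now called the Eilenberg--Zilber maps: the Alexander--Whitney map~\(\AW\), the shuffle map~\(\nabla\) and a homotopy~\(H\) between \(\nabla\AW\) and the identity. A few years earlier, Steenrod~\cite{St} had written down his \(\cup_i\)-products. McClure--Smith~\cite{MS2} and Berger--Fresse~\cite{BF} later generalized both \(\AW\) and Steenrod's formulas to the interval cut operations
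\begin{equation}\label{eq:ops}
C(X_1\times\dots\times X_k)\to C(X_1)\otimes\dots\otimes C(X_k),
\end{equation}
which span the surjection operad.

Acyclic models determine such maps only up to homotopy, and the operad of all natural maps~\eqref{eq:ops} \cite{Do,HS} is far from being of finite type. Yet the same formulas keep reappearing. Both the \(\cup_i\)-products~\cite{GR} and the homotopy Gerstenhaber operations~\cite{HPST} can be built from~\(H\), and they turn out to be interval cut operations. Moreover, the Eilenberg--Zilber maps satisfy many identities on the nose. Shih~\cite{Sh} needed
\begin{equation}\label{eq:shih}
H_{X\times Y,Z}\,\nabla_{X,Y\times Z}=\nabla_{X,Y\times Z}\,(1\otimes H_{Y,Z})
\end{equation}
to construct his twisting cochain for fibre bundles. Franz~\cite{Fr} found further identities when he compared this twisting cochain with Szczarba's. He listed all known relations and asked whether there are any that do not follow formally from them \cite[Question~5.1]{Fr}.

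We show that the case \(X=\Delta^1\) of~\eqref{eq:shih} accounts for this rigidity. A simplicial homotopy in one of the variables~\(X_i\) induces, via the shuffle map, a chain homotopy on either side of~\eqref{eq:ops}. We call a natural operation \emph{enriched} if it commutes with all these chain homotopies in the graded sense. It need not be a chain map. The coefficients lie in an arbitrary commutative ring.

\begin{theorem}\label{thm:surj}
The interval cut operations are a basis for the enriched operations of the form~\eqref{eq:ops}. Hence the enriched operations form an operad isomorphic to the surjection operad.
\end{theorem}

For \(k=2\) this says that every enriched operation of degree~\(i\) is a linear combination of Steenrod's \(\cup_i\)-coproduct and its transpose. Earlier uniqueness results are due to Prout\'e~\cite{Pr} for~\(\AW\), to Medina-Mardones~\cite{MM} for the \(\cup_i\)-products and to Brumfiel--Morgan~\cite{BM} for maps constructed from contractions of the standard simplices. They single out particular maps. Theorem~\ref{thm:surj} describes all operations at once by a linear condition.

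We deduce it from a classification that also covers operations like~\(H\).

\begin{theorem}\label{thm:main}
The enriched operations from \(C(X_1\times\dots\times X_k)\) to itself vanish in negative degrees. In degree~\(r\ge0\) they form a free module of finite rank, with a basis~\((\theta_\sigma)\) indexed by the non-degenerate schedules~\(\sigma\) of dimension~\(r\).
\end{theorem}

A schedule is the combinatorial type of a certain kind of polygonal path in the \(k\)-cube. Composing \(\theta_\sigma\) with an Eilenberg--Zilber map amounts to sorting a part of~\(\sigma\) (Proposition~\ref{thm:product}). This gives a normal form for all composites of these maps, so that any proposed identity can be decided by a finite computation. Coherence up to homotopy has been studied before, for instance in~\cite{Ni,Ho}; here we are concerned with strict equality. The normal form leads to the following answer to Franz's question.

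\begin{theorem}\label{thm:rel}
For any \(N\ge2\) the identity
\begin{equation*}
\underbrace{\cdots H_{Y\times W,X\times Z}\,H_{X\times Z,Y\times W}}_{N+1\text{ alternating factors}}\;
\underbrace{\cdots H_{Z\times W,X\times Y}\,H_{X\times Y,Z\times W}}_{N\text{ alternating factors}}\;
\nabla_{X\times Z,Y\times W}=0
\end{equation*}
holds, where permutations of Cartesian factors are suppressed. It is not a formal consequence of the set of all relations of degree at most~\(N\) among the Eilenberg--Zilber maps. In particular, no finite set of relations implies all others.
\end{theorem}

The degree counts the occurrences of~\(H\) in each term. All relations on Franz's list have degree at most~\(2\).

To compose operations we let monotone self-maps of the interval act on geometric realizations, as in Drinfeld~\cite{Dr}. For interval cuts, such geometric descriptions go back to McClure--Smith~\cite{MS1}, see also Salvatore~\cite{Sa} and the lattice paths of Batanin--Berger~\cite{BB}. Our paths may in addition run along diagonals. The main work lies in showing that every enriched operation comes from paths.

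Notation is fixed in Section~\ref{sec:prelim}. Enriched operations are introduced in Section~\ref{sec:enriched} and schedules in Section~\ref{sec:schedules}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:class} and compute composites in Section~\ref{sec:comp}. Theorems~\ref{thm:surj} and~\ref{thm:rel} are established in Sections~\ref{sec:surj} and~\ref{sec:rel}.

\section{Preliminaries}\label{sec:prelim}

We work over a commutative ring \(\kk\ne0\) and use the Koszul sign rule. Throughout, \(V\) is a set with \(k\ge1\) elements and \((X_v)_{v\in V}\) a family of simplicial sets. For \(B\subset V\) we write \(X_B=\prod_{v\in B}X_v\) and \(B^c=V\smallsetminus B\). For an ordered partition \(\pi=(B_1,\dots,B_m)\) of~\(V\) into non-empty blocks we set
\begin{equation}
C_\pi=C(X_{B_1})\otimes\dots\otimes C(X_{B_m}).
\end{equation}
An \emph{operation} is a homogeneous linear map \(C_\pi\to C_\rho\) that is natural in each~\(X_v\). The sign of the permutation that sorts distinct real numbers \(a_1,\dots,a_m\) is written \(\sgn(a_1,\dots,a_m)\).

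\subsection{The Eilenberg--Zilber maps}

We follow the conventions of~\cite[Secs.~3--4]{Fr}, where one also finds the opposite homotopy~\(\tilde H\). On the diagonal \(n\)-simplex~\(\delta_n\) of \(\Delta^n\times\Delta^n\) the formulas given there read
\begin{align}
\label{eq:F}
\nabla\AW\,\delta_n&=\sum\nolimits_{j}\sum\pm\,\bigl((0,j)\leadsto(j,n)\bigr),\\
\label{eq:H}
H\,\delta_n&=\sum\nolimits_{i<j}(-1)^{i}\sum\pm\,\bigl((0,0),\dots,(i,i),(i,j)\leadsto(j,n)\bigr),\\
\label{eq:Ht}
\tilde H\,\delta_n&=\sum\nolimits_{i<j}(-1)^{j-1}\sum\pm\,\bigl((0,i)\leadsto(i,j),(j,j),\dots,(n,n)\bigr).
\end{align}
Simplices are given by their vertices. In the inner sums, \(\leadsto\) runs through all increasing lattice paths with unit steps, and \(\pm\) is the sign of the corresponding shuffle.

We use the following facts from~\cite[Secs.~3 and~5]{Fr}. The maps \(\AW\) and~\(\nabla\) are chain maps with \(\AW\,\nabla=1\) and \(d(H)=\nabla\AW-1\). The former is coassociative, and the latter is associative and commutative. Their iterations \(\AW_\pi\colon C(X_V)\to C_\pi\) and \(\nabla_\pi\colon C_\pi\to C(X_V)\) therefore satisfy \(\AW_\pi\nabla_\pi=1\). Finally, one has \eqref{eq:shih} and
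\begin{equation}\label{eq:frob}
\AW_{X\times Y,Z}\,\nabla_{X,Y\times Z}=(\nabla_{X,Y}\otimes1)(1\otimes\AW_{Y,Z}),
\end{equation}
as well as their mirror images, in which the extra factor is attached to the second argument of \(H\) or~\(\AW\).

An \emph{elementary map} is an operation \(1\otimes f\otimes1\colon C_\pi\to C_\rho\) where \(f\) is a transposition of two tensor factors or one of \(\AW\), \(\nabla\), \(H\) for a pair \((X_B,X_{B'})\). For \(\emptyset\ne U\subsetneq V\) we write \(F_U\), \(H_U\) and~\(\tilde H_U\) for the operations \(\nabla\AW\), \(H\) and~\(\tilde H\) on \(C(X_V)=C(X_U\times X_{U^c})\).

\subsection{Arrays}

Let \(I=[0,1]\). We realize \(\Delta^n\) as the set of sequences
\begin{equation}
0=t_0\le t_1\le\dots\le t_n\le t_{n+1}=1,
\end{equation}
the \(i\)-th barycentric coordinate being \(t_{i+1}-t_i\). Cofaces repeat one of the~\(t_i\), and the \(i\)-th codegeneracy omits~\(t_{i+1}\). The coordinates \(t_1,\dots,t_n\) give \((-1)^n\) times the usual orientation. This factor does not affect degrees of maps between products of simplices.

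A point of \(|(\Delta^n)^V|\) is thus a matrix~\(e\) with rows indexed by~\(V\) and with columns \(p_1\le\dots\le p_n\) in~\(I^V\), compared componentwise. We call it an \emph{array}. The vectors \(p_0=\mathbf0\) and \(p_{n+1}=\mathbf1\) serve as neighbours of the outer columns, but do not count as columns. The \emph{values} of an array or a vector are its entries other than \(0\) and~\(1\). We write \(\val(e)\) for the set of values and \(\Val(e)=\val(e)\cup\{0,1\}\).

Let \(a_1<\dots<a_m\) be the values of~\(e\), and \(a_0=0\). Then \(e\) is the interior point with coordinates \((a_1,\dots,a_m)\) of a non-degenerate \(m\)-simplex. The \(v\)-component of its \(j\)-th vertex is the number of entries \(\le a_j\) in row~\(v\). Two arrays lie in the same open simplex if and only if they differ by an increasing homeomorphism of~\(I\).

\section{Enriched operations}\label{sec:enriched}

Let \(\iota\) be the edge of~\(\Delta^1\). For \(v\in V\), the prism operator~\(P_v\) on~\(C_\pi\) applies the map \(x\mapsto\nabla(\iota\otimes x)\) to the tensor factor containing~\(X_v\). It takes values in the complex~\(C_\pi\) for the family with \(X_v\) replaced by \(\Delta^1\times X_v\). An operation~\(\theta\) of degree~\(r\) is \emph{enriched} if
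\begin{equation}\label{eq:enriched}
\theta\,P_v=(-1)^r P_v\,\theta\qquad\text{for all \(v\in V\).}
\end{equation}
By naturality this agrees with the definition in the introduction.\footnote{There is a simplicial map \((\Delta^1)^m\to\Delta^m\) of degree one. Hence \eqref{eq:enriched} implies the same identity for any simplex in place of~\(\iota\). In other words, \(\theta\) is in each variable a natural transformation of dg functors, where simplicial sets are enriched by the chains on their function complexes.}

Elementary maps are enriched by the facts recalled above, and composites of enriched operations are enriched. Let \(\EE_V\) be the algebra of enriched operations from \(C(X_V)\) to itself. The assignment \(\theta\mapsto\nabla_\rho\,\theta\,\AW_\pi\) embeds the enriched operations \(C_\pi\to C_\rho\) as a direct summand of~\(\EE_V\), so that we can concentrate on this algebra.

An operation~\(\theta\) of degree~\(r\) on \(C(X_V)\) is determined by its effect on the diagonal simplices~\(\delta_n\) of \((\Delta^n)^V\). Its \emph{coefficient function}~\(c\) assigns to an array with \(n\) columns the coefficient in \(\theta(\delta_n)\) of the open simplex containing it. It vanishes unless the array has \(n+r\) values. For such a function, an array \(e=(p_1,\dots,p_n)\), \(0\le i\le n\) and \(s\in I\) we define
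\begin{equation}
c_i(e;v,s)=\sum_q c(p_1,\dots,p_i,q,p_{i+1},\dots,p_n).
\end{equation}
The sum is over all \(p_i\le q\le p_{i+1}\) with \(q_v=s\) and with entries in \(\Val(e)\cup\{s\}\).

\begin{lemma}\label{thm:coeff}
Let \(c\) be a function on arrays that is constant on open simplices and vanishes unless the number of values exceeds that of columns by~\(r\). It is the coefficient function of an enriched operation if and only if for all \(e\) and~\(v\)
\begin{align}
\label{eq:old}
c_i(e;v,s)&=0&&\text{for all \(i\) and \(s\in\Val(e)\),}\\
\label{eq:new}
\sum_{i=0}^n(-1)^{n-i}c_i(e;v,s)&=(-1)^{\#\{a\in\val(e)\,\mid\,a>s\}}\,c(e)&&\text{for all \(s\notin\Val(e)\).}
\end{align}
\end{lemma}

\begin{proof}
The function defines a natural map from non-normalized to normalized chains. It descends to normalized chains if and only if each codegeneracy annihilates \(\theta(\delta_{n+1})\). The \(i\)-th codegeneracy deletes column \(i+1\), and a simplex stays non-degenerate exactly if no value is lost. The condition therefore is
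\begin{equation}\label{eq:norm}
\sum_{s\in\Val(e)}c_i(e;v,s)=0\qquad\text{for all \(e\) and \(i\).}
\end{equation}

By commutativity of the shuffle map, \eqref{eq:enriched} means \(\theta\,\nabla(\delta_n\otimes\iota)=\nabla(\theta\,\delta_n\otimes\iota)\). The chain \(\nabla(\delta_n\otimes\iota)\) is the sum over~\(i\), with sign \((-1)^{n-i}\), of the images of~\(\delta_{n+1}\) under the map \((\Delta^{n+1})^V\to(\Delta^n)^V\times\Delta^1\) that deletes column \(i+1\) and records its \(v\)-entry. We compare coefficients at a point \((e,s)\). For \(s\notin\Val(e)\) this gives~\eqref{eq:new}, and otherwise
\begin{equation}\label{eq:alt}
\sum_{i=0}^n(-1)^{n-i}c_i(e;v,s)=0.
\end{equation}

Clearly \eqref{eq:old} implies \eqref{eq:norm} and~\eqref{eq:alt}. Conversely, assume these two, and let \(M_i(s)\) be the sum of the \(c_i(e;v,s')\) over all \(s'\le s\) in \(\Val(e)\). This vanishes if \(s<(p_i)_v\), and by~\eqref{eq:norm} also if \(s\ge(p_{i+1})_v\). For given~\(s\) at most one index~\(i\) remains, and \eqref{eq:alt} shows that \(M_i(s)=0\) for it as well. Taking differences yields~\eqref{eq:old}.
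\end{proof}

We call an array \emph{live} if \(c\) does not vanish on it. A value is \emph{shared} if it occurs in more than one column, and a column is \emph{pinned} if all its values are shared. Repeated columns count separately. Lemma~\ref{thm:coeff} has two consequences for a live array~\(e\) and a row~\(v\).

\smallskip
\noindent\emph{Insertion.} For any \(s\notin\Val(e)\) one can insert a column~\(q\) with \(q_v=s\) and with entries in \(\Val(e)\cup\{s\}\) such that the result is live. We call \(s\) the \emph{mark} of~\(q\). Note that \(q\) becomes pinned as soon as another column uses its mark.

\smallskip
\noindent\emph{Exchange.} Any pinned column~\(p\) can be replaced by a pinned column \(p'\ne p\) with \(p'_v=p_v\) such that the result is live.

\smallskip
A mark is \emph{just above} \(a\in\Val(e)\) if it lies between \(a\) and the next element of \(\Val(e)\).

\section{Schedules}\label{sec:schedules}

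A \emph{schedule} of dimension \(r\ge0\) is a sequence
\begin{equation}
\sigma=(B_1,j_1)\cdots(B_M,j_M)
\end{equation}
of \emph{moves}, each consisting of a non-empty subset \(B_l\subset V\) and a \emph{stage}~\(j_l\), such that the moves containing any given~\(v\) have the stages \(0,1,\dots,r\), in this order. There are finitely many schedules of each dimension since \(M\le k(r+1)\). The face \(\partial_j\sigma\) is obtained by deleting the moves of stage~\(j\) and lowering the higher stages by one. To \emph{double} stage~\(j\), one raises the higher stages by one and replaces each move \((B,j)\) by \((B,j)(B,j+1)\).

For \(L=(s_1,\dots,s_r)\in|\Delta^r|\), with \(s_0=0\) and \(s_{r+1}=1\), let
\begin{equation}
\gamma_{\sigma,L}\colon I\to I^V
\end{equation}
be the following path from \(\mathbf0\) to~\(\mathbf1\). During the time interval \([(l-1)/M,l/M]\), the coordinates in~\(B_l\) increase together and linearly from \(s_{j_l}\) to~\(s_{j_l+1}\) while the others rest. The image of a path is its \emph{trace}. A \emph{level} of a trace is a number in \((0,1)\) that some coordinate assumes at more than one point of it.

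Assume \(0<s_1<\dots<s_r<1\), and identify \(L\) with the set of its entries. All levels of~\(\gamma_{\sigma,L}\) belong to~\(L\). We call \(\sigma\) \emph{non-degenerate} if every element of~\(L\) is a level. At an inner point of a move, the common value of the moving coordinates is the \emph{mark} of that point. All its other values are levels.

For an array~\(e\) with \(n\) columns and \(n+r\) values we define
\begin{equation}\label{eq:csigma}
c_\sigma(e)=\sum_L\sgn(s_1,\dots,s_r,m_1,\dots,m_n).
\end{equation}
The sum is over all \(r\)-element sets \(L\subset\val(e)\) such that the columns of~\(e\) are inner points of moves of~\(\gamma_{\sigma,L}\) and their marks \(m_1,\dots,m_n\) are the \(n\) remaining values of~\(e\). On other arrays \(c_\sigma\) is zero. For degenerate~\(\sigma\) it vanishes identically.

A \emph{test array} for a non-degenerate schedule~\(\sigma\) consists of inner points of moves of some~\(\gamma_{\sigma,L}\), with distinct marks and with at least two points in each move.

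\begin{proposition}\label{thm:theta}
The function~\(c_\sigma\) defines an enriched operation~\(\theta_\sigma\) of degree~\(r\). If \(e\) is a test array for a non-degenerate schedule~\(\tau\), then \(c_\sigma(e)=\pm1\) for \(\sigma=\tau\), and \(c_\sigma(e)=0\) otherwise.
\end{proposition}

\begin{proof}
In any term of~\eqref{eq:csigma}, each mark occurs in only one column. Hence \(c_\sigma\) vanishes on arrays with a pinned column, which gives~\eqref{eq:old}. For the same reason, in any term on the left of~\eqref{eq:new} the mark of~\(q\) is~\(s\), and \(L\) contributes to~\(c_\sigma(e)\). Conversely, given such an~\(L\), the trace of~\(\gamma_{\sigma,L}\) has exactly one point~\(q\) with \(q_v=s\). The signs agree since
\begin{equation}
(-1)^{n-i}\sgn(L,m_1,\dots,m_i,s,m_{i+1},\dots,m_n)=\sgn(L,m_1,\dots,m_n,s).
\end{equation}

Now let \(e\) be a test array for~\(\tau\). We may assume that \(\sigma\) and~\(\tau\) have the same dimension. The \(r\) levels are shared values of~\(e\), so that they form the only possible set~\(L\) in~\eqref{eq:csigma}. Each column then determines the move of~\(\sigma\) containing it. Thus all moves of~\(\tau\) appear in~\(\sigma\), in the same order, which forces \(\sigma=\tau\).
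\end{proof}

The Eilenberg--Zilber maps correspond to the simplest schedules. Apart from \(1=\theta_{(V,0)}\), we have
\begin{equation}\label{eq:ez-schedules}
F_U=\theta_{(U,0)(U^c,0)},\quad
H_U=\theta_{(V,0)(U,1)(U^c,1)},\quad
\tilde H_U=-\theta_{(U,0)(U^c,0)(V,1)}.
\end{equation}
In the second case, for example, let there be \(i\), \(j-i\) and \(n-j\) columns in the three moves. The level occurs as a value if and only if \(i<j\). It exceeds exactly the first \(i\) marks, and the marks of the other two moves can be shuffled arbitrarily. This reproduces~\eqref{eq:H}, including the sign. The comparison with \eqref{eq:F} and~\eqref{eq:Ht} is the same.

\section{Classifying enriched operations}\label{sec:class}

Let \(c\) be the coefficient function of an element of~\(\EE_V\) of degree \(r\in\mathbb Z\).

\begin{proposition}\label{thm:pinned}
No live array has a pinned column.
\end{proposition}

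\begin{proof}
Suppose that \(p\) is a pinned column of a live array~\(e\), with neighbours \(p^-\le p\le p^+\). Let \(D^\pm\) be the set of rows in which \(p^\pm\) differs from~\(p\), and \(D=D^-\cup D^+\). We call \(\#D\) the \emph{width} of~\(p\), and we assume it to be minimal among all pinned columns of all live arrays. Exchange shows \(D\ne\emptyset\). We rule out three cases, each with the help of the preceding one.

\smallskip
\emph{Case 1: \(D^-\ne D\) and \(D^+\ne D\).}
Let \(\epsilon>0\) be less than half the distance between any two elements of \(\Val(e)\). For each \(u\in D^-\) insert a column with a mark from \((p_u-\epsilon,p_u)\) in row~\(u\). These ``left'' columns lie between \(p^-\) and~\(p\). For each \(u\in D^+\) insert a ``right'' column with a mark from \((p_u,p_u+\epsilon)\) in row~\(u\). It lies between \(p\) and~\(p^+\). The new neighbours of~\(p\) differ from it by less than~\(\epsilon\) in every row.

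Choose \(v\in D\smallsetminus D^-\) and exchange \(p\) for a column \(p'\ne p\) with \(p'_v=p_v\). If \(p'_u<p_u\) for some~\(u\), then \(p'_u\) is the mark of a left column, which is now pinned. Its neighbours are among \(p^-\), the left columns and~\(p'\). All of these agree in row~\(v\) and outside of~\(D\), contradicting minimality. Hence \(p\le p'\le p^+\), and some entry of~\(p'\) is the mark of a right column. This column is pinned, and both its neighbours lie between \(p\) and~\(p^+\). Its width is at most \(\#D^+<\#D\), again a contradiction.

\smallskip
\emph{Case 2: \(p_u\ne p_v\) for some \(u\), \(v\in D\).}
We claim that by inserting columns between \(p\) and~\(p^+\) one can reach a live array in which \(p\) agrees with its successor in some row from~\(D\). Assume otherwise. Insert a column~\(q^1\) with a mark just above~\(p_v\) in row~\(v\), then \(q^2\) with a mark just above~\(p_u\) in row~\(u\), and then \(q^3\) with a mark just above~\(p_v\) in row~\(v\). By assumption, each of them in turn becomes the successor of~\(p\) and exceeds \(p\) in all rows from~\(D\).

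We thus have \(p_v<q^2_v\le q^1_v\). Because \(p_u\ne p_v\), the only value in this range that was available to~\(q^2\) is~\(q^1_v\). Hence \(q^2_v=q^1_v\), and likewise \(q^3_u=q^2_u\). So \(q^2\) is pinned, and it agrees with each of its neighbours \(q^3\) and~\(q^1\) in some row from~\(D\). This is excluded by minimality or by Case~1, which proves the claim.

The same argument applies between \(p^-\) and~\(p\). Afterwards \(p\) itself is excluded by minimality or by Case~1.

\smallskip
\emph{Case 3: \(p\) is constant on~\(D\).}
Choose \(v\in D\) and exchange \(p\) for a column \(p'\ne p\) with \(p'_v=p_v\). It has the same neighbours as~\(p\) and is not constant on~\(D\). This is Case~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{thm:pinned}, each column of a live array has a value that is not shared. A live array therefore has at most \(r\) shared values. In particular, there are no live arrays if \(r<0\).

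Let \(r\ge0\). The operations~\(\theta_\sigma\) for non-degenerate~\(\sigma\) are linearly independent by Proposition~\ref{thm:theta}. After subtracting a linear combination of them, we may assume that \(c\) vanishes on one test array~\(e_\sigma\) for each such~\(\sigma\). We have to show \(c=0\).

Otherwise let \(e\) be a live array with the maximal number of shared values. Let \(L\) be the set of these values and \(\bar L=L\cup\{0,1\}\). By maximality, the entries of any column inserted into~\(e\) belong to~\(\bar L\) or equal its mark. The new array is again maximal, with the same~\(L\).

We first show that each column~\(p\) has only one value outside of~\(L\). Assume that \(p_u\ne p_v\) are two such values. Insert a column~\(q\) with a mark just above~\(p_u\) in row~\(u\). It comes after~\(p\), and \(q_v>p_v\) because \(q\) cannot use the value~\(p_v\). Next insert \(q'\) with a mark just above~\(p_v\) in row~\(v\). It lies between \(p\) and~\(q\), so that \(q'_u\in[p_u,q_u]\). But this interval contains neither an element of~\(\bar L\) nor the mark of~\(q'\).

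It follows that \(L=\{s_1<\dots<s_r\}\) has \(r\) elements. To each column we assign the pair \((B,j)\), where \(B\) is the set of rows containing its value outside of~\(L\), and \((s_j,s_{j+1})\) is the interval containing that value.

Consider columns \(p<p'\) with pairs \((B,j)\) and \((B',j)\) and a common row \(u\in B\cap B'\). We claim \(B=B'\). If \(v\in B\smallsetminus B'\), then \(p'_v\ge s_{j+1}\). Insert a column~\(q\) with a mark from \((p'_u,s_{j+1})\) in row~\(v\). It lies between \(p\) and~\(p'\), so that \(q_u\in[p_u,p'_u]\), which is impossible as before. If \(v\in B'\smallsetminus B\), use a mark from \((s_j,p_u)\) instead.

By further insertions we arrange that each row has at least two entries in each interval \((s_j,s_{j+1})\). The sets \(B\times\{j\}\) that occur then partition \(V\times\{0,\dots,r\}\). Since rows are weakly increasing, columns with the same pair are consecutive, and the pairs in their order of appearance form a schedule~\(\sigma\). A column with \(p_v=s_j\) comes after the moves of~\(v\) of stage less than~\(j\) and before the others. Hence all columns lie on~\(\gamma_{\sigma,L}\). As every element of~\(L\) occurs in the array, \(\sigma\) is non-degenerate. We have shown that the maximal number of shared values is~\(r\), and that any live array attaining it extends to a live test array.

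Let \(t\) be any test array for~\(\sigma\), and consider \eqref{eq:new} for it. A live array on the left-hand side has \(r\) shared values. It thus extends to a test array, necessarily for the same schedule and the same levels. Only the point~\(q\) of the trace with \(q_v=s\) can therefore contribute. In other words, adding a point of the trace with a new mark to a test array changes \(c\) at most by a sign.

We can move \(e_\sigma\) inside its open simplex so that it has the same levels as our live test array for~\(\sigma\), and disjoint marks. Comparing both with their union, we see that \(e_\sigma\) is live. This contradiction completes the proof.
\end{proof}

\begin{corollary}\label{thm:test}
An enriched operation \(C_\pi\to C_\rho\) of degree \(r\ge0\) is zero if it vanishes on chains of degree \(2k(r+1)\).
\end{corollary}

\begin{proof}
Every non-degenerate schedule of dimension~\(r\) has a test array with this number of columns.
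\end{proof}

\section{Composing operations}\label{sec:comp}

A \emph{path} will be any continuous, weakly increasing map \(\gamma\colon I\to I^V\) from \(\mathbf0\) to~\(\mathbf1\). Paths form a topological monoid under componentwise composition. It acts on \(|(\Delta^n)^V|\) by applying \(\gamma_v\) to row~\(v\), compatibly with simplicial maps in each factor.

Let \(\Gamma_r\) be the space of paths for which there is a set~\(L\) of at most \(r\) numbers such that every point of the trace has at most one value outside of~\(L\), and let \(\Gamma_{-1}=\emptyset\). A path in~\(\Gamma_r\) raises the number of values of an array by at most~\(r\), so that it maps the \(m\)-skeleton to the \((m+r)\)-skeleton. We also have \(\Gamma_r\Gamma_{r'}\subset\Gamma_{r+r'}\): if \(L\) works for~\(\gamma\) and \(L'\) for~\(\gamma'\), then \(L\) together with the values of the points \(\gamma(s)\), \(s\in L'\), works for \(\gamma\gamma'\).

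Normalized chains are cellular chains. Via the cross product, each class in the singular homology group \(H_r(\Gamma_r,\Gamma_{r-1})\) therefore defines an operation of degree~\(r\). We apply this to \emph{families}, meaning maps \((K,\partial K)\to(\Gamma_r,\Gamma_{r-1})\) from oriented convex polytopes of dimension~\(r\). The product of two families gives the composite operation, the boundary gives its differential, and a family contained in~\(\Gamma_{r-1}\) gives zero.

\begin{lemma}\label{thm:family}
The operation defined by a family depends only on the traces of its paths. The family \(|\Delta^r|\to\Gamma_r\), \(L\mapsto\gamma_{\sigma,L}\) defines~\(\theta_\sigma\).
\end{lemma}

\begin{proof}
Write \(\gamma=\bar\gamma\circ\ell\) where \(\ell=\frac1k\sum_v\gamma_v\). The path~\(\bar\gamma\) is determined by the trace. It is \(k\)-Lipschitz and hence depends continuously on~\(\gamma\). Deforming \(\ell\) linearly into the identity preserves the trace, which proves the first claim.

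For the second, we compute the degree of the map
\begin{equation}
|\Delta^r|\times|\Delta^n|\to|(\Delta^n)^V|,\qquad
(L,t)\mapsto\bigl(\gamma_{\sigma,L}(t_1),\dots,\gamma_{\sigma,L}(t_n)\bigr)
\end{equation}
over an array with \(n+r\) values. Its preimages correspond to the terms of~\eqref{eq:csigma}. Near each of them, the mark~\(m_i\) depends only on \(L\) and~\(t_i\) and increases with~\(t_i\). The coordinates on the target simplex are the sorted values, so that the local degree is \(\sgn(s_1,\dots,s_r,m_1,\dots,m_n)\).
\end{proof}

To \emph{sort} a sequence of moves by~\(U\) means to list first their intersections with~\(U\) and then those with~\(U^c\), omitting empty ones. Let \(\sigma^U\) be the result of sorting all of~\(\sigma\). Let \(\sigma^{l,U}\) be obtained by doubling stage~\(j_l\) and sorting everything after the first copy of the \(l\)-th move. Sorting everything up to and including that copy instead gives~\(\sigma_{l,U}\).

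\begin{proposition}\label{thm:product}
For a schedule \(\sigma=(B_1,j_1)\cdots(B_M,j_M)\) of dimension~\(r\) one has \(\theta_\sigma F_U=\theta_{\sigma^U}\) and
\begin{equation*}
\theta_\sigma H_U=\sum_{l=1}^M(-1)^{r-j_l}\,\theta_{\sigma^{l,U}},\qquad
\theta_\sigma\tilde H_U=-\sum_{l=1}^M(-1)^{r-j_l}\,\theta_{\sigma_{l,U}}.
\end{equation*}
Moreover, \(d(\theta_\sigma)=\sum_{j=0}^r(-1)^j\theta_{\partial_j\sigma}\) if \(r>0\), and \(d(\theta_\sigma)=0\) if \(r=0\).
\end{proposition}

\begin{proof}
For a point~\(p\) on a trace~\(\gamma\), let \(\gamma^{p,U}\) be the trace that follows \(\gamma\) up to~\(p\), then lets the coordinates in~\(U\) complete their motion while the others rest, and finally does the same for~\(U^c\). By~\eqref{eq:ez-schedules}, the operation \(\theta_\sigma H_U\) is defined by a family over \(|\Delta^r|\times I\) with traces \((\gamma_{\sigma,L})^{p,U}\), where \(p=\gamma_{\sigma,L}(t)\). For \(t=l/M\) these paths lie in~\(\Gamma_r\), so that we may cut the family into \(M\) pieces.

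On the \(l\)-th piece, inserting the mark of~\(p\) into~\(L\) after~\(s_{j_l}\) defines a map of degree \((-1)^{r-j_l}\) to \(|\Delta^{r+1}|\). The family for \(\sigma^{l,U}\) pulls back to one with the given traces. Now Lemma~\ref{thm:family} applies. The case of~\(\tilde H_U\) is the same with the part before~\(p\) being sorted, and for~\(F_U\) one takes \(p=\mathbf0\). Finally, over the \(j\)-th face of \(|\Delta^r|\) the traces for~\(\sigma\) are those for \(\partial_j\sigma\).
\end{proof}

A \emph{word} is a composable sequence of elementary maps, and a \emph{monomial} is a formal product of letters \(F_U\) and~\(H_U\). We turn a word~\(w\) into a monomial~\(\hat w\) by dropping all shuffle maps and transpositions and by replacing \(\AW\) and~\(H\) for a pair \((X_B,X_{B'})\) with \(F_B\) and~\(H_B\). The mirror images of \eqref{eq:shih} and~\eqref{eq:frob} show that
\begin{equation}\label{eq:hat}
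\nabla_\rho\,w=\hat w\,\nabla_\pi
\end{equation}
holds for elementary maps \(w\colon C_\pi\to C_\rho\), hence for all words. In particular, the word \(\nabla_\rho\,w\,\AW_\pi\) is the same operation as its monomial. Starting from \(\theta_{(V,0)}\), Proposition~\ref{thm:product} expands it in the basis of Theorem~\ref{thm:main}. This is the normal form announced in the introduction: an identity holds if and only if both sides have the same expansion.

For example, let \(V=\{1,2,3,4\}\), and abbreviate a move like \((\{1,3\},0)\) to~\(13_0\). Then both \(F_{13}H_{12}F_{13}\) and \(H_1F_2F_{13}+H_2F_{13}\) expand to the sum of the operations for
\begin{equation}
13_0\;1_1\;3_1\;2_0\;2_1\;4_0\;4_1\qquad\text{and}\qquad 13_0\;13_1\;24_0\;2_1\;4_1.
\end{equation}
This proves the following Cartan formula, which does not appear on Franz's list:
\begin{equation}
\AW_{X\times Z,Y\times W}\,H_{X\times Y,Z\times W}\,\nabla_{X\times Z,Y\times W}=H\otimes\nabla\AW+1\otimes H.
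\end{equation}

\begin{corollary}
Both \(\EE_V\) and its subalgebra generated by all \(F_U\) and~\(H_U\) have homology~\(\kk\), concentrated in degree~\(0\).
\end{corollary}

\begin{proof}
For \(k=1\) we have \(\EE_V=\kk\). Otherwise let \(F\) be the product of all \(F_{\{v\}}\) in some order. It is homotopic to~\(1\) within the subalgebra. Right multiplication by~\(F\) sorts a schedule completely. It thus sends \(\theta_\sigma\) to~\(F\) if \(\sigma\) has dimension~\(0\), and to~\(0\) otherwise.
\end{proof}

\section{The surjection operad}\label{sec:surj}

Let \(V=\{1,\dots,k\}\), and write \(\nabla\) and~\(\AW\) for the iterated maps associated to the partition into singletons. Let \(\omega=(\omega_1,\dots,\omega_{k+r})\) be a sequence that contains all elements of~\(V\) and has no equal adjacent entries. An index~\(l\) is \emph{inner} if \(\omega_l\) occurs again later.

We recall the interval cut operation \(\AW_\omega\) from~\cite[Sec.~2.2]{BF}. It sends an \(n\)-simplex \((x_1,\dots,x_k)\) to a sum over all cuts \(0=n_0\le\dots\le n_{k+r}=n\). The \(v\)-th tensor factor of a term is the restriction of~\(x_v\) to the concatenation of the intervals \([n_{l-1},n_l]\) with \(\omega_l=v\). The sign has two factors. The position sign is the product of the \((-1)^{n_l}\) for inner~\(l\). The permutation sign is the Koszul sign for sorting the intervals by their labels, where the \(l\)-th interval has degree \(n_l-n_{l-1}\), increased by one if \(l\) is inner.

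A \emph{trace of type~\(\omega\)} consists of \(k+r\) segments, the \(l\)-th one parallel to the axis~\(\omega_l\). It is determined by its \emph{stops} \(z_1,\dots,z_r\), the heights at which the inner segments end. These range over a product of simplices, and we obtain a family of paths. Each ordering of distinct stops gives a non-degenerate schedule, which we also call of type~\(\omega\). We claim
\begin{equation}\label{eq:cut}
\nabla\AW_\omega=\sum_{\sigma\text{ of type }\omega}\sgn(z_1,\dots,z_r)\,\theta_\sigma,
\end{equation}
so that \(\nabla\AW_\omega\) is the operation defined by this family.

Indeed, a term on the right-hand side is given by a distribution of \(n\) columns over the segments, which is a cut, together with a shuffle of the values in different rows. Row~\(v\) of the array then represents the \(v\)-th tensor factor above. Cuts for which some stop does not occur as a value are exactly those with a degenerate factor. The sign of the term is \(\sgn(z_1,\dots,z_r,m_1,\dots,m_n)\). Moving each stop behind the marks of its segment produces the position sign, grouping the values by rows produces the permutation sign, and what remains is the sign of the shuffle.

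\begin{proof}[Proof of Theorem~\ref{thm:surj}]
By~\eqref{eq:cut} the operations \(\AW_\omega=\AW\,\nabla\AW_\omega\) are enriched. They are linearly independent because different~\(\omega\) involve different schedules.

Let \(\theta\) be an enriched operation of the form~\eqref{eq:ops}, and write \(\nabla\theta=\sum a_\sigma\theta_\sigma\). In a simplex produced by the shuffle map, consecutive vertices differ in only one component. This means that each value of the corresponding arrays occurs in only one row. Looking at test arrays, we see that \(a_\sigma=0\) unless all moves of~\(\sigma\) are singletons and only one coordinate rests at each level. Such a schedule is of some type~\(\omega\).

The arrays appearing in~\(\theta_\sigma\) then have the same property. The map~\(\AW\) annihilates them unless the values in row~\(1\) are less than those in row~\(2\), and so on. Consequently, \(\AW\,\theta_\sigma=0\) for all schedules of type~\(\omega\) except the one whose stops are ordered by rows. For that one, \eqref{eq:cut} gives \(\AW\,\theta_\sigma=\pm\AW_\omega\). Hence \(\theta=\sum a_\sigma\AW\,\theta_\sigma\) is a linear combination of interval cut operations.

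Composition with the diagonal identifies operations~\eqref{eq:ops} with natural maps \(C(X)\to C(X)^{\otimes k}\), and \(\omega\mapsto\AW_\omega\) is a morphism of operads \cite[Sec.~2]{BF}. This gives the last statement.
\end{proof}

The next result extends those of \cite{GR} and~\cite{HPST} to the whole operad.

\begin{corollary}
The operations~\eqref{eq:ops} that are linear combinations of words in the Eilenberg--Zilber maps are exactly those in the surjection operad. For \(k\ge2\),
\begin{equation*}
\AW_\omega=\pm\AW\,g_1\cdots g_{k+r}
\end{equation*}
where \(g_l=F_{\{\omega_l\}^c}\) if \(\omega_l\) does not occur earlier in~\(\omega\), and \(g_l=H_{\{\omega_l\}^c}\) otherwise.
\end{corollary}

\begin{proof}
Words are enriched, so that it suffices to prove the formula. We multiply the family of some type~\(\eta\) with that for \(H_{\{v\}^c}\), where \(\eta\) does not end with~\(v\), and cut it into pieces as in Proposition~\ref{thm:product}. Sorting from a point where \(v\) rests creates no new stop. Sorting from an inner segment of~\(v\) creates one, but loses another. These pieces contribute nothing. The last segment of~\(v\) gives the family for \(\eta\) with \(v\) appended. Multiplication by \(F_{\{v\}^c}\) moves \(v\) to the end of~\(\eta\) if it occurs only once.

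By induction, \(\nabla\AW g_1\cdots g_l=\pm\nabla\AW_\eta\) where \(\eta\) consists of the elements of~\(V\) not used so far, followed by \(\omega_1,\dots,\omega_l\).
\end{proof}

\section{Relations among the Eilenberg--Zilber maps}\label{sec:rel}

\subsection{Formal consequences}

A \emph{relation} is a formal linear combination of words with the same source, target and degree that vanishes as an operation. The \emph{formal consequences} of a set of relations are obtained by taking linear combinations, composing with elementary maps, tensoring with identity maps, applying the differential and substituting products of variables for variables. The empty product is allowed; it turns \(\AW\) and~\(\nabla\) into identities and \(H\) into~\(0\). One may also use the axioms of a symmetric monoidal category, which are relations of degree at most~\(2\).\footnote{Substitution accounts for naturality with respect to projections and diagonals. By naturality these maps can be moved to the beginning of any composite, and doing so performs a substitution in the elementary maps they pass.}

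Let \(J_N\) be the span, for all~\(V\), of the expressions \(w_1Rw_2\) where \(w_1\), \(w_2\) are words and \(R\) is a relation of degree at most~\(N\). Each of the steps above preserves~\(J_N\). For \(N\ge2\) it therefore contains all formal consequences of the relations of degree at most~\(N\).

\subsection{Histories}

Consider a monomial \(g_1\cdots g_m\). A \emph{history} for it is a sequence of traces \(\gamma_0,\dots,\gamma_m\), starting with the diagonal of~\(I^V\), together with cut points as follows. If \(g_i=F_U\), then \(\gamma_i=\gamma_{i-1}^{\mathbf0,U}\) has the same levels as~\(\gamma_{i-1}\). If \(g_i=H_U\), then \(\gamma_i=\gamma_{i-1}^{p,U}\) for an inner point~\(p\) of a move, the \emph{cut move}, and the levels of~\(\gamma_i\) are those of~\(\gamma_{i-1}\) together with the mark of~\(p\), the \emph{new level}.

Let \(\tau\) be non-degenerate, and fix \(L\) in the interior of the simplex. By Proposition~\ref{thm:product}, the coefficient of~\(\theta_\tau\) in a monomial is a signed count of the histories ending with the trace of~\(\gamma_{\tau,L}\).

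We study histories through their projections \(\gamma_i|_E\) to pairs of coordinates \(E=\{u,v\}\). If \(U\) does not separate \(u\) and~\(v\), then sorting by~\(U\) leaves the projection unchanged. If \(u\in U\) and \(v\notin U\), then the new projection follows the old one up to \((p_u,p_v)\) and continues via \((1,p_v)\) to \((1,1)\). This implies the following.
\begin{enumerate}[label=(H\arabic*),leftmargin=0.45in]
\item\label{h1} Each projection consists of a possibly trivial initial diagonal segment, followed by segments parallel to the axes. The diagonal segment never grows, and a letter~\(F_U\) separating~\(E\) removes it.
\item\label{h2} A letter~\(F_U\) adds no level to a projection, and a letter~\(H_U\) at most one. If the new level is a level of the new projection, then \(U\) separates~\(E\), the cut move meets~\(E\), and no other level is added to that projection.
\end{enumerate}

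A \emph{staircase} of length \(j\ge1\) is a trace in the square that has \(j\) levels and consists of a non-trivial diagonal segment followed by \(j+1\) segments, alternately horizontal and vertical. It \emph{ends with} the coordinate that moves last. The diagonal is the staircase of length~\(0\).

\begin{lemma}\label{thm:stair}
Let \(p\) be a point on a staircase~\(\gamma\) of length~\(j\) with coordinates \(u\) and~\(v\). If \(\gamma^{p,\{u\}}\) has \(j+1\) levels, then it is a staircase ending with~\(v\), and \(\gamma\) ends with~\(u\) or is the diagonal. Every staircase of length \(j+1\) ending with~\(v\) arises from exactly one pair \((\gamma,p)\).
\end{lemma}

\begin{proof}
This is clear for \(j=0\). Otherwise, if \(p\) does not come after the start of the penultimate segment, then at most \(j-1\) levels survive from the part before~\(p\), and at most one is added. Nothing changes if \(p\) lies on the last segment, or if it lies on the penultimate one and \(u\) moves there. Hence \(p\) is an inner point of the penultimate segment, \(v\) moves there, and \(p\) becomes the start of the new penultimate segment. This construction can be reversed in exactly one way.
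\end{proof}

A \emph{\(U\)-monomial} is a possibly empty alternating product of \(H_U\) and~\(H_{U^c}\). In its histories all coordinates in~\(U\) agree, as do those in~\(U^c\), so that we can regard the traces as planar. By Lemma~\ref{thm:stair}, a \(U\)-monomial of degree~\(j\) has exactly one history for each staircase of length~\(j\) with the end prescribed by its last letter, and no others.

From now on let \(V=\{1,2,3,4\}\).

\begin{lemma}\label{thm:rigid}
Let \(E\subset V\) be a pair. Assume that a monomial of degree~\(j\) has a history ending with a trace whose projections to \(E\) and~\(E^c\) are staircases of length~\(j\). Then it consists of a \(U\)-monomial followed by letters \(F_E\) and~\(F_{E^c}\). For \(j\ge1\) the last homotopy is~\(H_U\), where \(U^c\) consists of the coordinates with which the two staircases end.
\end{lemma}

\begin{proof}
By~\ref{h1}, no letter~\(F\) separates \(E\) or~\(E^c\). By~\ref{h2}, each homotopy must add a level to both projections. Lemma~\ref{thm:stair}, applied to each projection, now determines the homotopies. Moreover, both projections have at all times as many levels as the trace itself. Each new level therefore is a level of both, and each cut move meets both \(E\) and~\(E^c\). By~\ref{h1}, no such move exists once a letter \(F_E\) or~\(F_{E^c}\) has occurred.
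\end{proof}

Set \(A=\{1,3\}\) and \(S=\{1,2\}\).

\begin{proposition}\label{thm:isolated}
Let \(a\) be an \(A\)-monomial and \(b\) an \(S\)-monomial.
\begin{enumroman}
\item\label{iso1} Some basis element~\(\theta_\tau\) has coefficient~\(\pm1\) in~\(ab\) and coefficient~\(0\) in every other monomial.
\item\label{iso2} Some basis element~\(\theta_\tau\) has one and the same coefficient~\(\pm1\) in all monomials \(bfF_A\), where \(f\) is a possibly empty product of letters \(F_A\) and~\(F_{A^c}\), and coefficient~\(0\) in every other monomial.
\end{enumroman}
\end{proposition}

\begin{proof}
Let \(i\) and~\(j\) be the degrees of \(a\) and~\(b\). Let \(\alpha\) and~\(\beta\) be final traces of histories for \(a\) and~\(b\), chosen such that all levels of~\(\beta\) are less than all levels of~\(\alpha\).

For~\ref{iso2} we take the schedule of \(\beta^{\mathbf0,A}\). By Lemma~\ref{thm:rigid} for \(E=A\), a monomial leading to this trace consists of~\(b\) followed by letters \(F_A\) and~\(F_{A^c}\). As the first move is \((A,0)\), it ends with~\(F_A\). All these monomials define the operation~\(bF_A\), for which there is exactly one such history.

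For~\ref{iso1} we continue the history of~\(\alpha\) by sorting at the cut points of the history of~\(\beta\), according to the letters of~\(b\). This is possible because all coordinates of these points are less than the levels of~\(\alpha\). If \(j\ge1\), the resulting trace~\(\gamma\) follows~\(\beta\), except that in the last two segments the pairs \(S\) and~\(S^c\) move along \(\alpha|_S\) and \(\alpha|_{S^c}\) instead of diagonally. We then have \(\gamma|_E=\beta|_E\) for the four \emph{mixed} pairs~\(E\), those meeting both \(S\) and~\(S^c\). Let \(\tau\) be the schedule of~\(\gamma\). We show that \(\gamma\) has no other history, for any monomial.

By~\ref{h1} no letter~\(F_U\) can occur, so that a history has the form \(\gamma_0,\dots,\gamma_{i+j}\). We prove the following by descending induction on \(h=j,\dots,0\): the projections of~\(\gamma_{i+h}\) to \(S\) and~\(S^c\) are those of~\(\alpha\), and its \(h\) other levels are levels of all mixed projections.

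Let \(h\ge1\), and let \(s\) be the new level of~\(\gamma_{i+h}\). If \(s\) were a level of~\(\alpha\), then by~\ref{h2} the cut move would contain a mixed pair~\(E\). By~\ref{h1} the projection \(\gamma_{i+h}|_E\) would be diagonal up to \((s,s)\). This is impossible since it has a level of~\(\beta\), which is less than~\(s\). Hence \(s\) is a level of all mixed projections. By~\ref{h2} the letter used in this step separates all mixed pairs, so that it is \(H_S\) or~\(H_{S^c}\). It does not change the projections to \(S\) and~\(S^c\), and it adds no level besides~\(s\) to the mixed ones. This completes the induction.

Lemma~\ref{thm:rigid} for \(E=S\) shows that the first \(i\) letters form~\(a\). Thus \(\gamma_0,\dots,\gamma_i\) is the history of~\(\alpha\), and we are done if \(j=0\). Otherwise the next cut point lies on the initial diagonal of~\(\alpha\), so that \(\gamma_{i+1}|_A\) is a staircase of length~\(1\). To become \(\beta|_A\), it has to gain a level in each remaining step. By Lemma~\ref{thm:stair}, the last \(j\) letters form~\(b\), and the projections of their cut points to~\(A\) are determined. So are the cut points themselves because the cut moves meet~\(A\).
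\end{proof}

\subsection{Infinitely many relations}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
Let \(\pi=(A,A^c)\). The identity has the form \(ab\,\nabla_\pi=0\), where \(a\) is an \(A\)-monomial of degree \(N+1\) and \(b\) an \(S\)-monomial of degree~\(N\).

The operation \(abF_A\) is defined by a family of dimension \(2N+1\) consisting of paths \(\phi\psi\), where \(\phi\) comes from~\(a\) and \(\psi\in\Gamma_N\) from~\(bF_A\). We have \(\phi_1=\phi_3\) and \(\phi_2=\phi_4\). At each point of~\(\psi\), either both coordinates in~\(A^c\) are~\(0\) or both coordinates in~\(A\) are~\(1\). Hence, if \(L\) exhibits \(\psi\) as an element of~\(\Gamma_N\), then \(\phi_1(L)\cup\phi_2(L)\) exhibits \(\phi\psi\) as an element of~\(\Gamma_{2N}\). It follows that \(abF_A=0\), and therefore \(ab\,\nabla_\pi=abF_A\nabla_\pi=0\).

It remains to show that the word \(ab\,\nabla_\pi\) does not lie in~\(J_N\). Call a word \(w_0\colon C_\pi\to C(X_V)\) of degree~\(0\) \emph{neutral} if it only passes through the partitions \((A,A^c)\), \((A^c,A)\) and~\((V)\). Let \(a'\) be an \(A\)-monomial and \(b'\) an \(S\)-monomial. We need two observations.

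First, \(a'b'\) has coefficient~\(0\) in any relation from \(C(X_V)\) to itself. Indeed, a word without Alexander--Whitney maps cannot leave \(C(X_V)\), so that \(a'b'\) is the only word \(w\) with this source and \(\hat w=a'b'\). Now apply \eqref{eq:hat} and Proposition~\ref{thm:isolated}\,\ref{iso1}.

Second, in any relation from \(C_\pi\) to \(C(X_V)\), the coefficients of the words \(b'w_0\) with neutral~\(w_0\) add up to~\(0\). These are exactly the words~\(w\) for which \(\hat w\) consists of~\(b'\) followed by letters \(F_A\) and~\(F_{A^c}\): such a word can only reach the three partitions above, and its homotopies can only be applied to~\((V)\). Since \(w\,\AW_\pi=\hat wF_A\), the claim follows from Proposition~\ref{thm:isolated}\,\ref{iso2}.

For a linear combination of words from \(C_\pi\) to \(C(X_V)\), let \(\lambda\) be the sum of the coefficients of the words \(abw_0\) with neutral~\(w_0\). Then \(\lambda(ab\,\nabla_\pi)=1\). Consider a generator \(w_1Rw_2\) of~\(J_N\). By absorbing maps of degree~\(0\) into~\(R\), we may assume that each of \(w_1\) and~\(w_2\) is empty or has a homotopy next to~\(R\). We may also assume that some word \(abw_0\) occurs in \(w_1Rw_2\).

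If \(w_2\) is not empty, then \(\lambda(w_1Rw_2)\) is the coefficient in~\(R\) of a single segment \(a'b'\) of~\(ab\). It vanishes by the first observation. If \(w_2\) is empty, then \(ab=w_1b'\) for a final segment~\(b'\) of~\(b\), because \(R\) has degree at most~\(N\). In this case \(\lambda(w_1Rw_2)\) vanishes by the second observation. Thus \(\lambda\) annihilates~\(J_N\), and \(ab\,\nabla_\pi\notin J_N\).
\end{proof}

\end{document}
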